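\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform asymptotics for conditional zero counts]{Zeros of conditional Gaussian analytic functions: uniform asymptotics of the counting distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability $P_k(t;q)$ that the Gaussian power series $\varphi(z)=\sum_{n\ge0}c_nz^n$, conditioned on $|\varphi(0)|^2=t$, has exactly $k$ zeros in the disk of radius $\sqrt q$. Fyodorov, Khoruzhenko and Prellberg determined it up to a factor $1+O(1/k)$ when $t$ and $k\log(1/q)$ are fixed. We give an explicit formula whose error is $O(1/k)$, with an absolute constant, for all $k\ge1$, $t\ge0$ and $q\in(0,1)$. The error also tends to zero as $q\to1^-$, uniformly in $k$ and $t$. The formula contains a two-parameter rate function and a parabolic cylinder function, which describes a transition at $t=(1-q)^{-1}$. We also find the hole probability $P_0(t;q)$ up to a factor $1+O(1-q)$, uniformly in $t>0$. For fixed $t$ we identify exactly the range of $k$ in which the earlier formula is valid, and the corrections outside this range.
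\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conditional Gaussian power series}
Let $\varphi(z)=\sum_{n\ge0}c_nz^n$ have independent standard complex normal coefficients, and let $N_q$ be the number of its zeros with $|z|^2\le q<1$. Peres and Vir\'ag \cite{PV} proved that the zeros form a determinantal process, and that $N_q$ is distributed as a sum of independent Bernoulli variables with means $q,q^2,\dots$. Forrester and Ipsen \cite{FI} showed that the zeros conditioned on the value of $|\varphi(0)|$ are the limit of the eigenvalues of a rank-one multiplicative deformation of a Haar unitary matrix. This paper is about the probabilities
\[
P_k(t;q)=\Pr\{N_q=k\mid|\varphi(0)|^2=t\}.
\]
They include the unconditional ones, because $\Pr\{N_q=k\}=P_{k+1}(0;q)$.

Write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. Fyodorov, Khoruzhenko and Prellberg \cite[Theorem 1.2]{FKP} proved that for all $t\ge0$
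\begin{equation}\label{mgf}
\E\big\{(1+x)^{N_q}\,\big|\,|\varphi(0)|^2=t\big\}=\sum_{n=0}^\infty\frac{x^nq^{\binom n2}}{(q;q)_n}\,e^{t(1-q^{-n})}.
\end{equation}
From it they derived a precise large deviation law \cite[Theorem 1.13]{FKP}. If $s>0$ and $t>0$ are fixed, $q=e^{-s/k}$ and $k\to\infty$, then $P_k(t;q)=T_k(t;q)(1+O(1/k))$, where
\begin{equation}\label{T}
T_k(t;q)=z_se^{t(1-z_s)}\sqrt{\frac{\log z_s}{2\pi k(z_s-s)}}\,\exp\Big[-k\log z_s-\frac ks\Li_2(1-z_s)\Big]
\end{equation}
and $z_s>0$ solves $z\log z/(z-1)=s$. They treated fixed $k$ and fixed $q$ by separate arguments, and compared the three answers under the assumption of uniformity in $s$ \cite[Remarks 1.15 and 1.16]{FKP}. They also found the asymptotics of the series \eqref{mgf}, and with it the hole probability, when $t\log(1/q)$ is fixed \cite[Theorem 4.7]{FKP}.

The other related results known to us concern the unconditional process. Fenzl and Lambert \cite{FL} obtained precise deviations of $N_q$, locally uniformly on the scale of its mean. Waknin \cite{W} found the logarithmic asymptotics of the tails on all larger power scales. For long horizontal windows in the half-plane realisation of the process, Ai, Fang and Hou \cite{AFH} proved a large deviation principle, and Chen \cite{Ch} obtained precise asymptotics for fixed counts and for counts of vanishing density.

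Our aim is to remove all restrictions on $k$, $t$ and $q$ from the precise large deviation law. Formula \eqref{T} turns out not to be uniform at either end of the range of $s$, so the answer has to be changed as well as the error estimate.

\subsection{Main results}
Throughout, we use the notation
\[
\eps=-\log q,\qquad s=k\eps,\qquad u=t\eps,\qquad L=\log\frac1{1-q},\qquad
\Gamma^*(x)=\frac{\Gamma(x)}{\sqrt{2\pi}\,x^{x-1/2}e^{-x}} .
\]
Removable singularities are filled in by continuity. For $s>0$ and $u\ge0$ the equation
\begin{equation}\label{saddle}
s-\log z=\frac{\log z}{z-1}\,e^{-uz}
\end{equation}
has a unique root $z=z(s,u)$ in $(0,e^s)$, and at this root
\begin{equation}\label{D}
D=\frac1{s-\log z}+\frac1{\log z}-\frac z{z-1}-uz
\end{equation}
is positive; see Section \ref{sec:saddle}. Define
\[
A(s,u)=\frac{ze^{uz/2}}{\sqrt{2D}},\qquad
\Psi(s,u)=\log\frac s{s-\log z}+\frac{\Li_2(1-z)-u(z\log z+1-z)}s .
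\]
We need two correction factors. The first compares $(q;q)_k$ with its Stirling approximation:
\[
R_k(q)=\frac{1}{(q;q)_k}\sqrt{\frac{2\pi(1-q^k)}\eps}\,\exp\Big[\frac{\Li_2(q^k)-\pi^2/6}\eps\Big].
\]
The second is, up to elementary factors, a parabolic cylinder function of order $-\nu$:
\begin{equation}\label{G}
G(\nu,\rho)=\sqrt{\frac{\nu+\rho}\rho}\,\frac1{\Gamma(\nu)}\int_0^\infty x^{\nu-1}\exp\Big[-x-\frac{(x-\nu)^2}{2\rho}\Big]dx,\qquad\nu,\rho>0.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $k\ge1$, $t\ge0$ and $q\in(0,1)$
\begin{equation}\label{mainf}
P_k(t;q)=\frac{A(s,u)}{\sqrt{\pi k}}\,e^{-k\Psi(s,u)}\,R_k(q)\,G(\nu,\rho)\,e^{\delta},\qquad
|\delta|\le C\,\frac{\log^2(2+L/k)}{k+L},
\end{equation}
where $\nu=k/\log(1+1/z)$, $\rho=z^2/(2\eps)$ and $z=z(s,u)$. In particular, $\delta=O(1/k)$ uniformly in $t$ and $q$, and $\delta\to0$ as $q\to1^-$ uniformly in $k$ and $t$.
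\end{theorem}

The proof occupies Sections \ref{sec:rep} and \ref{sec:unif}.

\begin{remark}
If $s$ and $t$ are fixed, then $u=O(1/k)$ and both correction factors are $1+O(1/k)$. Also $k\Psi(s,u)=k\Psi(s,0)+t(z_s-1)+O(1/k)$ by \eqref{du} below, and we recover \eqref{T}. If instead $u$ is fixed, then $s\mapsto s\Psi(s,u)$ is the local rate function of $\eps N_q$ at speed $1/\eps$. It vanishes at $s=e^{-u}$, where $z=1$.
\end{remark}

\begin{remark}
Both arguments of $G$ are needed. Given $\nu_*,\rho_*>0$, take $k=\lfloor\nu_*L/2\rfloor$ and $z=\sqrt{2\rho_*\eps}$, and solve \eqref{saddle} for $u$. Then $(\nu,\rho)\to(\nu_*,\rho_*)$ as $q\to1^-$, and
\[
t=\frac1\eps+\frac{\rho_*-\nu_*+o(1)}{\sqrt{2\rho_*\eps}} .
\]
Thus $G$ describes a window of width $\eps^{-1/2}$ around $t=1/\eps$. For bounded $k$ the error in \eqref{mainf} is $O(L^{-1}\log^2L)$ as $q\to1^-$; we do not claim that this rate is optimal.
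\end{remark}

For fixed $t$, the corrections to \eqref{T} can be written out.

\begin{corollary}\label{cor}
Fix $t\ge0$ and put $\omega(x)=1-(1-e^{-x})/x$. As $q\to1^-$, uniformly in $k\ge1$,
\begin{equation}\label{corf}
P_k(t;q)=T_k(t;q)\,\frac{\exp[-ts\,\omega(t\eps e^s)]}{\Gamma^*(k)\,\Gamma^*(k/L)}\,(1+o(1)).
\end{equation}
Consequently, for $t>0$ and $k=k(q)$ we have $P_k(t;q)\sim T_k(t;q)$ if and only if
\[
k/L\to\infty\qquad\text{and}\qquad L-\log L-k\eps\to+\infty .
\]
For $t=0$ the first condition alone is necessary and sufficient.
\end{corollary}

We derive this in Section \ref{sec:fixed}. Since $\Gamma^*(x)\sim(2\pi x)^{-1/2}$ as $x\to0$, the factor $\Gamma^*(k/L)$ accounts for the mismatch $\sqrt{L/(2\pi k)}$ observed in \cite[Remark 1.15]{FKP}.

It remains to consider $k=0$, where $P_0(0;q)=0$. For fixed $u$ the following formula is the case $x=1$ of \cite[Theorem 4.7]{FKP}. The new assertion is its uniformity.

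\begin{theorem}\label{hole}
For $t>0$ let $z<1$ be the unique solution of $-z^{-1}\log(1-z)=u$. As $q\to1^-$, uniformly in $t\in(0,\infty)$,
\[
P_0(t;q)=\sqrt{\frac z{1-u+uz}}\,\exp\Big[\frac{\Li_2(z)-\pi^2/6+u(1-z)}\eps\Big]\big(1+O(\eps)\big).
\]
\end{theorem}

Its proof is in Section \ref{sec:hole}. Theorems \ref{main} and \ref{hole} together give every point probability of $N_q$, for every value of $\varphi(0)$, up to a factor that tends to $1$ uniformly as $q\to1^-$.

\subsection{Saddle point perspective}
The only input about the zeros is \eqref{mgf}. We start from the contour integral of \cite[Lemma 5.1]{FKP}, which goes back to Prellberg \cite{P}. The logarithmic derivative of its integrand is, up to a constant, the Cauchy transform of a positive measure on the real line. This structure is familiar from Thorin's generalised gamma convolutions \cite{Bo}, and it controls the integrand on every vertical line for all values of the parameters.

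The saddle lies between a branch point at $0$ and a sequence of poles. Near the poles we expand around a Poisson law. Near the branch point we compare the integral with a parabolic cylinder function, in the spirit of Bleistein \cite{Bl}. In between, the Gaussian approximation suffices. Three auxiliary integrals are estimated in Appendix \ref{app}.

\section{Integral representation and its saddle point}\label{sec:rep}

From now on $C$, $c$ and the implied constants are positive and absolute, unless stated otherwise. In this section $k\ge0$, and $t>0$ if $k=0$.

\subsection{Interpolation of the factorial moments}
Put
\[
g(\zeta)=\frac{\log\zeta}{\zeta-1},\qquad\ell(v)=\log g(e^v),\qquad
\Lambda(v)=\int_0^v\ell(x)\,dx=v\ell(v)-v-\Li_2(1-e^v).
\]
In the strip $|\im v|\le3$ the function $\ell$ is analytic, $\ell'$ is bounded, and
\[
\ell''(v)=\frac1{4\sinh^2(v/2)}-\frac1{v^2}=O\Big(\frac1{1+|v|^2}\Big).
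\]
On the real line $-1<\ell'<0$. The function
\[
E(w)=\frac{\eps^{w+1}(q;q)_\infty}{\Gamma(-w)\,(e^{\eps w};q)_\infty}
\]
is analytic and zero-free for $|\im(\eps w)|\le3$, because the poles of the gamma function cancel the zeros of the product. It satisfies
\begin{equation}\label{Erec}
E(0)=1,\qquad E(w)=g(e^{\eps w})E(w-1).
\end{equation}
The next lemma is a form of the $q$-Stirling formula, cf.\ \cite{M,OD}.

\begin{lemma}\label{lem:r}
Let $r(v)=\log E(v/\eps)-\Lambda(v)/\eps-\ell(v)/2$, with $r(0)=0$. Then $r(v)=O(\eps)$ for $|\im v|\le3$. Moreover,
\begin{equation}\label{eta}
\log(q;q)_\infty=-\frac{\pi^2}{6\eps}+\frac12\log\frac{2\pi}\eps+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Erec},
\[
r(v)-r(v-\eps)=\frac{\ell(v)+\ell(v-\eps)}2-\frac1\eps\int_{v-\eps}^v\ell(x)\,dx=\frac{\eps^2}2\int_0^1x(1-x)\ell''(v-\eps x)\,dx .
\]
Summing gives $|r(v)-r(v-n\eps)|\le C\eps$ for all $n$. As $\re v\to-\infty$ we have $\ell(v)=\log(-v)+o(1)$ and $\Lambda(v)=v\log(-v)-v-\pi^2/6+o(1)$. Stirling's formula then shows that $r(v)$ tends to
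\[
r_\infty=\log(q;q)_\infty+\frac{\pi^2}{6\eps}+\frac12\log\frac\eps{2\pi}.
\]
Thus $r(v)=r_\infty+O(\eps)$ in the strip. Taking $v=0$ gives $r_\infty=O(\eps)$.
\end{proof}

By Cauchy's estimates, each derivative of $r$ is $O(\eps)$ for $|\im v|\le2$. From \eqref{Erec} we get $E(k)=k!\,\eps^kq^{\binom{k+1}2}/(q;q)_k$. Since also $\Lambda(s)=s\log s-s-s^2/2-\Li_2(e^{-s})+\pi^2/6$,
\begin{equation}\label{Rr}
R_k(q)=e^{r(s)}/\Gamma^*(k),\qquad k\ge1.
\end{equation}
Now define
\[
M(w)=\eps^{-w}E(w)\exp[\eps w+t(1-e^{\eps w})].
\]
For integers $n\ge0$ this equals $n!\,q^{\binom n2}e^{t(1-q^{-n})}/(q;q)_n$. By \eqref{mgf}, it is the $n$-th conditional factorial moment of $N_q$, and
\begin{equation}\label{series}
P_k(t;q)=\frac1{k!}\sum_{j\ge0}\frac{(-1)^j}{j!}M(k+j).
\end{equation}

\subsection{The contour integral}
Let
\[
H(\zeta)=\frac{(q;q)_\infty}{k!\,\eps^k}\,\frac{\prod_{l=0}^{k-1}g(\zeta q^l)}{(\zeta q^k;q)_\infty}
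=\frac{(q;q)_\infty}{k!\,\eps^k}\,\frac{\prod_{l=0}^{k-1}(l\eps-\log\zeta)}{(\zeta;q)_\infty}.
\]
Put $I=(0,e^s)$ if $k\ge1$ and $I=(-\infty,1)$ if $k=0$. Then $H$ is analytic and zero-free on $(\mathbb C\setminus\mathbb R)\cup I$, and positive on $I$. With $\zeta=e^{\eps w}$,
\begin{equation}\label{HM}
H(\zeta)e^{t(1-\zeta)}\,d\zeta=\frac1{k!}\,\Gamma(k-w)M(w)\,dw .
\end{equation}

Consider the probability measure $\varpi(dx)=dx/[x(\pi^2+\log^2x)]$ on $(0,\infty)$. We have
\begin{equation}\label{stieltjes}
-\frac{g'(\zeta)}{g(\zeta)}=\frac1{\zeta-1}-\frac1{\zeta\log\zeta}=\int_0^\infty\frac{\varpi(dx)}{\zeta+x}.
\end{equation}
Indeed, the middle expression is analytic off $(-\infty,0]$, is $o(1/|\zeta|)$ at $0$ and vanishes at infinity. Its imaginary part at $-x+i0$ is $-\pi/[x(\pi^2+\log^2x)]$. So \eqref{stieltjes} is Cauchy's formula on a keyhole contour. It follows that
\begin{equation}\label{mu}
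\frac{H'(\zeta)}{H(\zeta)}=\int_{\mathbb R}\frac{\mu(dx)}{x-\zeta},
\end{equation}
where the positive measure $\mu$ is the sum of unit masses at $q^{-j}$, $j\ge k$, and of the images of $\varpi$ under $x\mapsto-xq^{-l}$, $0\le l<k$. In particular, for real $x_0$ and $y>0$,
\begin{equation}\label{mono}
\frac\partial{\partial y}\log|H(x_0+iy)|=-\int\frac{y\,\mu(dx)}{(x-x_0)^2+y^2}.
\end{equation}

\begin{lemma}\label{lem:int}
Let $\zeta_1\notin\operatorname{supp}\mu$, $\im\zeta_1\ge0$, and $d_1=\max(|q^{-k}-\zeta_1|,|q^{-k-1}-\zeta_1|)$. Then
\begin{equation}\label{ray}
\int_0^\infty|H(\zeta_1+iy)|\,dy\le2d_1|H(\zeta_1)|.
\end{equation}
Also $H(\zeta)\to0$ as $|\im\zeta|\to\infty$, uniformly in each vertical strip, and for $x_0\in I$
\begin{equation}\label{contour}
P_k(t;q)=\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}H(\zeta)e^{t(1-\zeta)}\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
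Keeping only the atoms $q^{-k}$ and $q^{-k-1}$ in \eqref{mono} gives
\[
|H(\zeta_1+iy)|\le|H(\zeta_1)|\min(1,d_1^2/y^2).
\]
This proves the first two claims. Move the line in \eqref{contour} to $\re\zeta=x_n=q^{-n-1/2}$. For fixed $k$ and $q$, the product defining $H$ shows that $H(x_n)=O(x_n^{-2})$. By \eqref{ray} the shifted integral tends to $0$ as $n\to\infty$. By \eqref{HM} the poles crossed contribute the series \eqref{series}.
\end{proof}

\subsection{The saddle point}\label{sec:saddle}
Replacing the sums over $j$ and $l$ in $\eps H'/H$ by integrals leads to
\begin{equation}\label{phi}
\phi(\zeta)=\int_s^\infty\frac{dv}{e^v-\zeta}-\int_0^s\!\int_0^\infty\frac{\varpi(dx)\,dv}{\zeta+xe^v}
=\frac1\zeta\log\frac{g(\zeta)}{s-\log\zeta},\qquad\zeta\in I.
\end{equation}
The second equality follows from \eqref{stieltjes}. For $s=0$ the right side means $-\zeta^{-1}\log(1-\zeta)$. The first expression shows that $\phi'>0$. The second shows that $\phi$ maps $I$ onto $\mathbb R$ if $s>0$, and onto $(0,\infty)$ if $s=0$. Hence $\phi(z)=u$ has a unique root $z\in I$. This is the root that appears in Theorems \ref{main} and \ref{hole}.

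When $z>0$ we write
\[
\lambda=\log z,\qquad B=s-\lambda=g(z)e^{-uz},\qquad b=B/\eps,\qquad U=1+uz.
\]
Differentiating \eqref{phi} gives $z^2\phi'(z)=1/B+\ell'(\lambda)-uz=D$, so $D>0$. We also put
\[
\theta=1-BD=B(uz-\ell'(\lambda))\in(0,BU).
\]

\begin{lemma}\label{lem:size}
Let $z>0$. Then $s\le zg(z)$. If $B\le1$, then $(1+s)BU^2\le C$, and hence $BU\le C\sqrt B$. If $B\ge B_0>0$, then $z$ and $s$ are bounded in terms of $B_0$.
\end{lemma}

\begin{proof}
We have $s=\lambda+B\le\lambda+g(z)=zg(z)$. If $B\le1$, then $\lambda\ge-1$ and
\[
(1+s)BU^2\le(2+\lambda)g(e^\lambda)\,e^{-uz}(1+uz)^2\le C.
\]
If $B\ge B_0$, then $g(z)\ge B_0$. This bounds $z$, and therefore $zg(z)$.
\end{proof}

Our basic approximation to $P_k(t;q)$, for $z>0$, is
\begin{equation}\label{S}
S=\frac{M(\lambda/\eps)\,b^be^{-b}}{k!\sqrt{1-\theta}}=\frac{e^{r(\lambda)}}{k!\,\eps^k}\,\frac{ze^{uz/2}}{\sqrt D}\,e^{f/\eps},
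\end{equation}
where, using $\ell(\lambda)=\log B+uz$,
\begin{equation}\label{f}
\begin{split}
f&=B\log B-B+\Lambda(\lambda)+u(1-e^\lambda)\\
&=s\log B-s-\Li_2(1-z)+u(z\log z+1-z).
\end{split}
\end{equation}
For $k\ge1$ we have $f=s\log s-s-s\Psi(s,u)$. So \eqref{Rr} gives
\begin{equation}\label{Shat}
\widehat S:=\frac{A(s,u)}{\sqrt{\pi k}}\,e^{-k\Psi(s,u)}R_k(q)=S\,e^{r(s)-r(\lambda)}.
\end{equation}
The first expression in \eqref{f}, with $B=s-\lambda$, is stationary in $\lambda$ at the saddle. Therefore
\begin{equation}\label{du}
\frac\partial{\partial u}\big(s\Psi(s,u)\big)=z(s,u)-1.
\end{equation}

\section{Uniform asymptotics for $N_q$}\label{sec:unif}

In Sections \ref{sec:poles}--\ref{sec:branch} we assume $\eps\le\eps_0$. Here $\eps_0<1$ is a small absolute constant, chosen after the constants $B_0$, $z_0$ and $\Omega_0$ below.

\subsection{Saddle point near the poles}\label{sec:poles}

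\begin{proposition}\label{prop:poles}
There is $B_0\in(0,1)$ such that, if $k\ge0$, $z>0$ and $B\le B_0$, then
\[
P_k(t;q)=S\,\big(1+O(\eps BU^2)\big).
\]
\end{proposition}

\begin{proof}
Write $M(\lambda/\eps+x)=M(\lambda/\eps)\,b^xe^{h(x)}$. With $a(v)=v+\ell(v)/2+r(v)$,
\begin{equation}\label{h}
h(x)=\frac1\eps\int_0^{\eps x}[\ell(\lambda+v)-\ell(\lambda)]\,dv-\frac{uz}\eps(e^{\eps x}-1-\eps x)+a(\lambda+\eps x)-a(\lambda).
\end{equation}
Each derivative of $\ell$ and of $a$ is bounded for $|\im v|\le2$. Put $h_1=\eps a'(\lambda)=O(\eps)$ and $\beta=\theta/b\in(0,\eps U)$. By Lemma \ref{lem:size} we may choose $B_0$ so that $BU\le c_1$, where $c_1\le\frac12$ is fixed below.

\emph{Case $b\le1$.} By \eqref{series} and \eqref{S},
\[
P_k(t;q)=S\sqrt{1-\theta}\;e^b\sum_{j\ge0}\frac{(-b)^j}{j!}\,e^{h(b+j)}.
\]
For $x\ge0$ the first two terms of \eqref{h} are non-positive, so $h(x)\le Cx$. Taylor's formula gives $h(x)=h_1x-\beta x^2/2+O(\eps^2Ux^2e^{2x})$. As $|e^h-1-h|\le h^2\max(1,e^h)$, it follows that
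\[
e^{h(x)}=1+h_1x-\beta x^2/2+O(\eps^2U^2x^2e^{Cx}).
\]
The sums $e^b\sum_j(-b)^j(b+j)^n/j!$ equal $1$, $0$, $-b$ for $n=0,1,2$. Moreover,
\[
\sum_{j\ge0}\frac{b^j}{j!}(b+j)^2e^{C(b+j)}=O(b).
\]
Hence $P_k(t;q)=S\sqrt{1-\theta}\,[1+\theta/2+O(\eps BU^2)]$. This suffices, because $\theta^2\le B^2U^2\le\eps BU^2$.

\emph{Case $b\ge1$.} Let $Y=c_1/(\eps U)$. Then $Y\ge b$. Also $Y\ge c\eps^{-1/2}$, since $\eps U^2\le BU^2\le C$. Deform the contour in \eqref{contour} to the arc $\zeta=ze^{i\eps y}$, $|y|\le Y$, continued by two vertical rays. By \eqref{HM} the arc contributes $S\sqrt{1-\theta}\,J$, where
\begin{equation}\label{gamma}
J=\int_{-Y}^Y\gamma(y)e^{h(iy)}\,dy,\qquad\gamma(y)=\frac{\Gamma(b-iy)\,b^{iy}}{2\pi b^be^{-b}}.
\end{equation}
The integral $J$ is real by conjugation symmetry. For $|y|\le1/\eps$, \eqref{h} gives
\[
h(iy)=\beta y^2/2+ih_1y+ih_3y^3+O(\eps^2y^2+\eps^3Uy^4)
\]
with a real coefficient $h_3=O(\eps^2U)$. Decompose
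\[
e^{h(iy)}=(1+ih_1y+\beta y^2/2)+F_1(y)+F_2(y),\qquad F_1(y)=e^{\beta y^2/2}-1-\beta y^2/2 .
\]
Absorbing powers of $\eps Uy^2$ into an exponential, we find an absolute $C_1$ such that
\begin{gather*}
|e^{h(iy)}|\le Ce^{C_1\eps Uy^2},\qquad|F_1|\le C\eps^2U^2y^4e^{C_1\eps Uy^2},\\
|\re F_2|\le C\eps^2y^2e^{C_1\eps Uy^2},\qquad|\im F_2|\le C\eps^2(y^2+U|y|^3)e^{C_1\eps Uy^2}.
\end{gather*}
We now use Lemma \ref{lem:gamma}, with its constant $c_0$ and Gaussian density $n_b$. For $|y|\le Y$ we have $\eps Uy^2\le2c_1y^2/(b+|y|)$. Fix $c_1$ so that $4C_1c_1\le c_0$. Note that, for each fixed $n\ge0$,
\[
\int_{\mathbb R}|y|^n\exp\Big[-\frac{c_0y^2}{2(b+|y|)}\Big]dy=O(b^{(n+1)/2}).
\]
Therefore
\begin{align*}
\int_{-Y}^Y|\re(\gamma F_2)|\,dy&\le C\eps^2\big(b^{-1/2}b^{3/2}+b^{-1}Ub^2\big)\le C\eps BU,\\
\int_{-Y}^Y|\re\gamma-n_b|\,F_1\,dy&\le C\eps^2U^2b^{-3/2}b^{5/2}=C\eps BU^2 .
\end{align*}
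The two remaining integrals can be extended to $\mathbb R$ at a cost $O(e^{-cY})$. Their values are then
\[
\int\gamma\,(1+ih_1y+\beta y^2/2)\,dy=1+\frac\theta2,\qquad\int n_bF_1\,dy=\frac1{\sqrt{1-\theta}}-1-\frac\theta2 .
\]
So $J=(1-\theta)^{-1/2}+O(\eps BU^2+e^{-cY})$.

On the rays, $|e^{t(1-\zeta)}|$ is constant and \eqref{ray} applies with $d_1\le Cz$. By \eqref{HM} they contribute at most $CS\eps^{-1}|\gamma(Y)e^{h(iY)}|\le CS\eps^{-1}e^{-cY}$. Finally, $\eps^{-1}e^{-cY}\le C\eps^2\le C\eps B$.
\end{proof}

\subsection{Isolated saddle point}\label{sec:iso}
Let $d$ be the distance from $z$ to the support of $\mu$. Thus $d=\min(z,e^s-z)$ if $k\ge1$, and $d=1-z$ if $k=0$. Put
\[
\chi(y)=\log\frac{H(z+idy)}{H(z)}-itdy,\qquad\kappa=-\chi''(0),\qquad V=\frac{d^2\phi'(z)}\eps .
\]
Formula \eqref{contour} with $x_0=z$ becomes
\begin{equation}\label{Q}
P_k(t;q)=Q\,\sqrt{\frac V{2\pi}}\int_{\mathbb R}e^{\chi(y)}dy,\qquad Q=H(z)e^{t(1-z)}\sqrt{\frac\eps{2\pi\phi'(z)}} .
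\end{equation}
If $z>0$, then \eqref{HM} and \eqref{S} give $Q=S\,\Gamma^*(b)$.

Let $\alpha(x)=d/(x-z)$, so that $|\alpha|\le1$ on the support of $\mu$. By \eqref{mu} and \eqref{mono},
\[
\chi''(y)=-\int\frac{\alpha^2\,d\mu}{(1-i\alpha y)^2},\qquad\re\chi(y)=-\frac12\int\log(1+\alpha^2y^2)\,d\mu,
\]
the latter for real $y$. Concavity gives $\log(1+\alpha^2y^2)\ge\alpha^2\log(1+y^2)$. Hence $|\chi''|\le4\kappa$ in the disk $|y|\le\frac12$, and
\begin{equation}\label{decay}
|\chi''(y)|\le\kappa,\qquad|e^{\chi(y)}|\le(1+y^2)^{-\kappa/2},\qquad y\in\mathbb R.
\end{equation}

\begin{proposition}\label{prop:iso}
If $k\ge0$ and $V\ge6$, then $P_k(t;q)=Q\,(1+O(1/V))$.
\end{proposition}

\begin{proof}
After multiplication by $d$, the two integrands in \eqref{phi} are monotone in $v$ with values in $[0,1]$. The same holds for their squares. Comparing sums with integrals and using $\phi(z)=u$, we get $|\chi'(0)|\le2$ and $|\kappa-V|\le2$. Now apply Lemma \ref{lem:laplace} to \eqref{Q}, with $\psi=\chi$ and $\Omega=\kappa$.
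\end{proof}

\subsection{Saddle point near the branch point}\label{sec:branch}

\begin{proposition}\label{prop:branch}
There is $z_0\in(0,e^{-1})$ such that, if $k\ge1$ and $z\le z_0$, then
\[
P_k(t;q)=S\,G(\nu,\rho)\Big[1+O\Big(\frac{\log^2(2+L/k)}{k+L}\Big)\Big].
\]
\end{proposition}

\begin{proof}
Here $d=z$, $V=D/\eps$, and $m=\log(1/z)$ is large. By Lemma \ref{lem:size},
\begin{equation}\label{small}
\eps\le s\le2zm\le C/m .
\end{equation}
Since $b\ge1/\eps$, we have $\Gamma^*(b)=1+O(\eps)$, and $\eps\le C/(k+L)$. So it is enough to compare $\sqrt{V/2\pi}\int e^\chi$ with $G(\nu,\rho)$.

Put $\xi=1+iy$, $m_l=m+l\eps$ and $a_j=zq^j/(1-zq^j)$. Then
\begin{align}
\chi(y)&=\sum_{l<k}\log\Big(1-\frac{\log\xi}{m_l}\Big)-\sum_{j\ge0}\log\big(1-a_j(\xi-1)\big)-tz(\xi-1),\label{chi}\\
-\chi''(y)&=\frac1{\xi^2}\sum_{l<k}\Big[\frac1{m_l-\log\xi}-\frac1{(m_l-\log\xi)^2}\Big]+\sum_{j\ge0}\frac{a_j^2}{(1-ia_jy)^2}.\label{chi2}
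\end{align}
By monotonicity and \eqref{small}, the four sums $\sum a_j$, $\sum a_j^2$, $\sum m_l^{-1}$ and $\sum m_l^{-2}$ equal, up to $O(z)$, the numbers
\[
-\frac{\log(1-z)}\eps,\qquad\frac1\eps\Big[\frac z{1-z}+\log(1-z)\Big],\qquad\frac{\log(1+s/m)}\eps,\qquad\frac1\eps\Big[\frac1m-\frac1{m+s}\Big].
\]
Equation \eqref{saddle} reads
\begin{equation}\label{saddle2}
\log(1+s/m)=-\log(1-z)-uz .
\end{equation}
Together with \eqref{D}, this yields
\begin{equation}\label{first}
\chi'(0)=O(z),\qquad\kappa=V+O(z).
\end{equation}
From \eqref{small} we also get
\begin{equation}\label{nurho}
\frac1{m_l}=\frac\nu k(1+O(z)),\qquad\sum_ja_j^2=\rho\,(1+O(zm)).
\end{equation}

Let $\Omega=\nu+\rho$ and $\Delta=\chi-\chi_0$, where
\begin{equation}\label{chi0}
\chi_0(y)=-\nu\log(1+iy)+i\nu y-\rho y^2/2 .
\end{equation}
We claim that, in the disk $|y|\le\frac12$ and on the real line,
\begin{equation}\label{Delta}
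|\Delta''(y)|\le C\Omega(1+|y|)/m.
\end{equation}
In the disk, and for real $|y|\le m$, this follows from \eqref{chi2} and \eqref{nurho}. In particular $\kappa=\Omega(1+O(1/m))$, and we may assume $\Omega/2\le\kappa\le2\Omega$. For real $|y|\ge m$ the claim then follows from \eqref{decay}. Since $z/\Omega\le z/\nu\le2zm$, \eqref{first} also gives
\begin{equation}\label{Vk}
\frac V\kappa=1+O\Big(\frac1{m\max(1,\Omega)}\Big).
\end{equation}
Using Lemma \ref{lem:G}(a), fix $\Omega_0\ge12$ such that $G\ge\frac12$ whenever $\Omega\ge\Omega_0$.

\emph{Case $\Omega\ge\Omega_0$.} With $y_0$ as in Lemma \ref{lem:laplace}, consider
\[
J(\tau)=\sqrt{\frac{\Omega-\tau\Delta''(0)}{2\pi}}\int_{-y_0}^{y_0}e^{\chi_0(y)+\tau\Delta(y)}\,dy .
\]
By \eqref{first} and \eqref{Delta} there is $c_2>0$ such that Lemma \ref{lem:laplace} applies to $\chi_0+\tau\Delta$, with an absolute $K$, for all complex $|\tau|\le c_2m$. In this disk $J$ is analytic and equals $1+O(1/\Omega)$. Take $z_0$ so small that $c_2m\ge2$. The Schwarz lemma gives
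\[
J(1)-J(0)=O\big(1/(m\Omega)\big).
\]
For real $y$ we use $|e^\chi-e^{\chi_0}|\le|\Delta|\max(|e^\chi|,|e^{\chi_0}|)$. By \eqref{decay}, \eqref{first} and \eqref{Delta},
\[
\big|\sqrt\kappa\,e^{\chi(y)}-\sqrt\Omega\,e^{\chi_0(y)}\big|\le Cm^{-1}\Omega^{3/2}(1+|y|)^3(1+y^2)^{-\Omega/4}.
\]
The integral of this over $|y|\ge y_0$ is $O(m^{-1}e^{-c\Omega})$. In view of \eqref{Vk} and \eqref{p}, we conclude that
\[
\sqrt{\frac V{2\pi}}\int_{\mathbb R}e^{\chi}\,dy=G(\nu,\rho)\Big[1+O\Big(\frac1{m\Omega}\Big)\Big].
\]
It remains to check that $m\Omega\ge c(k+L)$. First, $m\nu\ge k/2$. Second, either $z\le\eps^{1/4}$ and then $m\ge cL$, or else $\rho\ge\frac12\eps^{-1/2}\ge cL$.

\emph{Case $\Omega\le\Omega_0$.} Now $z\le C\sqrt\eps$. With \eqref{small} this gives $m\asymp L$ and $\nu\asymp k/L$. In particular $\nu\ge c/L$ and $k\le CL$. Deform the line $\re\xi=1$ to the segments
\[
\xi=1+xe^{\pm2\pi i/3},\qquad0\le x\le L^3,
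\]
continued by two vertical rays. On the segments $|\xi|^2\ge\frac34$ and $|\log\xi|\le C\log(2+x)$. By \eqref{nurho} the first sum in \eqref{chi} equals
\[
-\nu\log\xi+O\big(\nu L^{-1}\log^2(2+x)\big).
\]
By \eqref{first} and \eqref{nurho} we have $\sum a_j-tz=\nu+O(z)$. So the rest of \eqref{chi} equals
\[
\nu(\xi-1)+\rho(\xi-1)^2/2+O(zL^9),
\]
and $zL^9\le C\nu/L$. Thus on the segments
\[
e^\chi=e^{\chi_0}\big[1+O(\nu L^{-1}\log^2(2+x))\big],\qquad|e^{\chi_0}|\le Ce^{-\nu x/2}.
\]
By \eqref{ray} the vertical rays contribute $O(z^{-1}e^{-\nu L^3/2})=O(e^{-cL^2})$. The part $x\ge L^3$ of the model integral \eqref{hankel} is also $O(e^{-cL^2})$. Since
\[
\nu\int_0^\infty\log^2(2+x)\,e^{-\nu x/2}\,dx\le C\log^2(2+1/\nu),
\]
we obtain, with $p(\nu,\rho)$ as in \eqref{p},
\[
\frac1{2\pi}\int_{\mathbb R}e^\chi\,dy=p(\nu,\rho)+O\big(L^{-1}\log^2(2+L/k)\big).
\]
By Lemma \ref{lem:G}(b), $p(\nu,\rho)\ge c$. By \eqref{Vk}, $V=\Omega(1+O(1/L))$. As $k\le CL$, the proposition follows.
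\end{proof}

\subsection{All values of the parameters}

\begin{proof}[Proof of Theorem \ref{main}]
We must compare $P_k(t;q)$ with $\widehat S\,G(\nu,\rho)$, where $\widehat S$ is defined in \eqref{Shat}.

First let $\eps\le\eps_0$. By Lemmas \ref{lem:r} and \ref{lem:size},
\[
|r(s)-r(\lambda)|\le C\eps\min(1,B)\le\frac{C\eps}{1+s}=\frac C{k+1/\eps}\le\frac C{k+L}.
\]
So we may replace $\widehat S$ by $S$. For $z\le z_0$ the theorem is then Proposition \ref{prop:branch}.

Suppose $z\ge z_0$. Then $\nu+\rho\ge c(k+1/\eps)$, so $G=1+O(\eps/(1+s))$ by Lemma \ref{lem:G}(a). It suffices to show that $P_k(t;q)=S[1+O(\eps/(1+s))]$. If $B\le B_0$, this follows from Proposition \ref{prop:poles} and Lemma \ref{lem:size}. If $B\ge B_0$, then $s\le C$ and $d=z\min(1,e^B-1)\ge c$. Also $\phi'(z)\ge\int_s^\infty e^{-2v}dv\ge c$. Hence $V\ge c/\eps$ and $\Gamma^*(b)=1+O(\eps)$, and Proposition \ref{prop:iso} gives the claim.

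Now let $\eps\ge\eps_0$. Then $L\le C$, and we need $\delta=O(1/k)$. From $\eps_0\le s\le zg(z)$ we get $z\ge c$. So $\nu\ge ck$, and $\log G=O(1/k)$ by Lemma \ref{lem:G}(c). Moreover $B=g(z)e^{-uz}\to0$ as $s+u\to\infty$.

Suppose $s+u$ exceeds a large constant, so that $B\le B_0$. Since $M(k)=M(\lambda/\eps)b^be^{h(b)}$, equations \eqref{S}, \eqref{Shat} and \eqref{h} give
\[
\widehat S=\frac{M(k)}{k!}\,\frac{\exp[-b-h(b)+r(s)-r(\lambda)]}{\sqrt{1-\theta}}=\frac{M(k)}{k!}\,e^{O(BU)}.
\]
Here $BU\le C/(1+s)\le C/k$. For integers $N\ge0$ we have the Bonferroni inequalities
\[
\binom Nk(1+k-N)\le\mathbf 1_{\{N=k\}}\le\binom Nk.
\]
They give $M(k)-M(k+1)\le k!\,P_k(t;q)\le M(k)$. Furthermore, as $k\le s/\eps_0$,
\[
\frac{M(k+1)}{M(k)}=\frac{(k+1)q^k}{1-q^{k+1}}\,e^{-tq^{-k}(1/q-1)}\le Cke^{-s-u}\le\frac1{2k}.
\]
Thus $\delta=O(1/k)$ in this range.

The remaining parameters satisfy $\eps\ge\eps_0$, $k\ge1$ and $s+u\le C$, so they form a compact set. On it $\widehat S\,G$ is continuous and positive, and $P_k(t;q)$ is continuous. It is also positive: with positive probability the $k$-th term of $\varphi$ dominates the sum of all the others on the circle of radius $\sqrt q$, and Rouch\'e's theorem applies. Hence $\delta$ is bounded on this set.
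\end{proof}

\subsection{Scaling as $q\to1^-$ for $t$ fixed}\label{sec:fixed}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to consider sequences along which $s$ and $k/L$ have limits in $[0,\infty]$. Note that $u\to0$. At $u=0$ we have $s/B=z_s$ and $D=(z_s-s)/\log z_s$, so
\[
T_k(t;q)=\frac{A(s,0)}{\sqrt{\pi k}}\,e^{-k\Psi(s,0)+t(1-z_s)}.
\]
By Theorem \ref{main}, \eqref{Rr} and \eqref{du},
\[
\frac{P_k(t;q)}{T_k(t;q)}\sim\frac{A(s,u)}{A(s,0)}\,\frac{G(\nu,\rho)}{\Gamma^*(k)}\,e^{-tZ},\qquad Z=\int_0^1[z(s,\tau u)-z(s,0)]\,d\tau .
\]
We show that $A(s,u)\sim A(s,0)$ and $Z=s\,\omega(ue^s)+o(1)$. If $s$ has a finite positive limit, this follows by continuity. In the other two cases let $z$, $B$, $D$, $m$ refer to the saddle $z(s,v)$, where $0\le v\le u$.

If $s\to0$, then $\phi(\zeta)$ has a limit greater than $1$ at each $\zeta\in(0,1)$. So $z\to0$ uniformly in $v$, and $Z\to0$. By \eqref{saddle2} we have $zm\sim s$, whence $z\sim s/\log(1/s)$. By \eqref{D}, $D\sim z$. So $A(s,v)\sim\sqrt{s/(2\log(1/s))}$.

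If $s\to\infty$, then $z\to\infty$ and $B\le g(z)\to0$. Thus $B=O(se^{-s})$ and $g(z)=se^{-s}(1+O(se^{-s}))$. Also $|e^{-vz}-e^{-ve^s}|\le B$, because $xe^{-x}\le1$. Therefore
\[
z=e^{s-B}=e^s-s\exp(-ve^s)+O(s^2e^{-s}),
\]
which gives the formula for $Z$. Since $\theta\to0$, we have $A(s,v)=z\sqrt{g(z)/(2-2\theta)}\sim\sqrt{se^s/2}$.

Next we show that $G(\nu,\rho)\sim1/\Gamma^*(k/L)$. From $\eps\le zg(z)$ we get $\nu\ge ck/L$, so both sides tend to $1$ if $k/L\to\infty$. If $k/L$ is bounded, then $z\sim s/L=O(\eps)$. Hence $\nu\sim k/L$ and $\rho/\nu^3\to0$. By Lemma \ref{lem:G}(b),
\[
G(\nu,\rho)\sim\sqrt{2\pi\nu}\,p(\nu,0)=1/\Gamma^*(\nu)\sim1/\Gamma^*(k/L).
\]
This proves \eqref{corf}.

The three correction factors in \eqref{corf} are at most $1$, so their product tends to $1$ exactly when each of them does. For the gamma factors this means $k/L\to\infty$. For $t>0$, since $\omega(x)\asymp\min(x,1)$, the exponential tends to $1$ exactly when $\eps se^s\to0$. This is equivalent to $L-\log L-s\to+\infty$.
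\end{proof}

\section{Hole probability}\label{sec:hole}

\begin{proof}[Proof of Theorem \ref{hole}]
For $k=0$ we have $e^{-uz}=1-z$ and $(1-z)\phi'(z)=(1-u+uz)/z$. Let $f_0=\Li_2(z)-\pi^2/6+u(1-z)$. We must show that
\begin{equation}\label{holegoal}
P_0(t;q)=\frac{e^{f_0/\eps}}{\sqrt{(1-z)\phi'(z)}}\,(1+O(\eps)).
\end{equation}

Suppose $z\ge e^{-B_0}$. Proposition \ref{prop:poles} gives $P_0(t;q)=S(1+O(\eps))$. By the reflection formula
\[
\Li_2(z)+\Li_2(1-z)=\pi^2/6-\log z\log(1-z),
\]
the number $f$ in \eqref{f} equals $f_0$. Now \eqref{holegoal} follows from \eqref{S} and Lemma \ref{lem:r}.

Suppose $z\le e^{-B_0}$. Then $d=1-z\ge c$, and
\[
V=\frac1\eps\int_0^\infty\Big(1+\frac{e^v-1}{1-z}\Big)^{-2}dv\ge\frac c\eps .
\]
Proposition \ref{prop:iso} gives $P_0(t;q)=Q(1+O(\eps))$, where now $H(z)=(q;q)_\infty/(z;q)_\infty$. The derivative of $v\mapsto\log(1-ze^{-v})$ is monotone on $[0,\infty)$, with total variation $|z|/(1-z)\le C$. The trapezoidal rule therefore gives, uniformly in $z\le e^{-B_0}$,
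\[
\log(z;q)_\infty=-\frac{\Li_2(z)}\eps+\frac12\log(1-z)+O(\eps).
\]
Substituting this and \eqref{eta} into \eqref{Q} proves \eqref{holegoal}.
\end{proof}

\appendix
\section{Estimates of three auxiliary integrals}\label{app}

We first record Laplace's method in the uniform form used above.

\begin{lemma}\label{lem:laplace}
There is $y_0\in(0,\frac14)$ with the following property. Let $\Omega\ge4$, and let $\psi$ be analytic in the disk $|y|\le\frac12$, with
\[
\psi(0)=0,\qquad|\psi'(0)|\le K,\qquad|\psi''(0)+\Omega|\le\Omega/2,\qquad|\psi''|\le5\Omega .
\]
Then
\[
\sqrt{\frac{-\psi''(0)}{2\pi}}\int_{-y_0}^{y_0}e^{\psi(y)}dy=1+O_K(1/\Omega).
\]
If $\psi$ is also defined on $\mathbb R$ and $|e^{\psi(y)}|\le(1+y^2)^{-\Omega/2}$ there, the same holds for the integral over $\mathbb R$.
\end{lemma}

\begin{proof}
Put $\psi_1=\psi-\psi''(0)y^2/2$. By Cauchy's estimates, $\psi'''(0)=O(\Omega)$ and
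\[
\psi_1=\psi'(0)y+\psi'''(0)y^3/6+O(\Omega y^4),\qquad|y|\le\tfrac14.
\]
Choose $y_0$ so that $|\psi_1|\le K+\Omega y^2/8$ on $[-y_0,y_0]$. There $e^{\psi_1}$ is the sum of $1$, an odd polynomial, and a remainder
\[
O_K\big((y^2+\Omega y^4+\Omega^2y^6)e^{\Omega y^2/8}\big).
\]
Multiply by $e^{\psi''(0)y^2/2}$, whose modulus is at most $e^{-\Omega y^2/4}$, and integrate. For the last claim, the range $|y|\ge y_0$ adds at most $\pi(1+y_0^2)^{1-\Omega/2}$ to the integral.
\end{proof}

Let $X$ be a gamma variable of shape $\nu$ and scale $1$. Let $p(\nu,\rho)$ be the density, at the point $\nu$, of the sum of $X$ and an independent centred normal variable of variance $\rho$. With $\Omega=\nu+\rho$ and $\chi_0$ as in \eqref{chi0}, definition \eqref{G} and Fourier inversion give
\begin{equation}\label{p}
G(\nu,\rho)=\sqrt{2\pi\Omega}\;p(\nu,\rho),\qquad p(\nu,\rho)=\frac1{2\pi}\int_{\mathbb R}e^{\chi_0(y)}dy .
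\end{equation}
Let $\mathcal C$ consist of the rays $\xi=1+xe^{\pm2\pi i/3}$, $x\ge0$, oriented upwards. Between $\mathcal C$ and the line $\re\xi=1$ we have $\re(\xi-1)^2\le-|\xi-1|^2/2$, so
\begin{equation}\label{hankel}
p(\nu,\rho)=\frac1{2\pi i}\int_{\mathcal C}\xi^{-\nu}e^{\nu(\xi-1)+\rho(\xi-1)^2/2}\,d\xi .
\end{equation}
By Hankel's formula this also holds for $\rho=0$, where $p(\nu,0)=\nu^{\nu-1}e^{-\nu}/\Gamma(\nu)$.

\begin{lemma}\label{lem:G}
Let $K\ge1$.
\begin{itemize}
\item[(a)] If $\Omega\ge4$, then $G(\nu,\rho)=1+O(1/\Omega)$.
\item[(b)] If $\Omega\le K$, then $p(\nu,\rho)\ge c_K>0$ and $p(\nu,\rho)-p(\nu,0)=O_K(\rho/\nu^3)$.
\item[(c)] If $\nu\ge1/K$, then $\log G(\nu,\rho)=O_K(1/\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:laplace} for $\psi=\chi_0$.

For (b), suppose first that $\rho\le\nu^2$. On $[\nu,2\nu]$ the density of $X$ is at least $\nu^\nu e^{-2\nu}/(2\Gamma(1+\nu))\ge c_K$, and the normal variable lies in $[-\nu,0]$ with probability at least $\frac13$. Suppose next that $\rho>\nu^2$. Then $\Pr\{X\le2\nu\}\ge\frac12$ by Markov's inequality, and the normal density is at least $(2\pi eK)^{-1/2}$ on $[-\nu,\nu]$. This proves the lower bound. By \eqref{hankel},
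\[
|p(\nu,\rho)-p(\nu,0)|\le C_K\int_0^\infty\rho x^2e^{-\nu x/2}dx=O_K(\rho/\nu^3).
\]

Part (c) follows from (a) for large $\Omega$, and from (b) for bounded $\Omega$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $b\ge1$, let $\gamma$ be as in \eqref{gamma}, and put $n_b(y)=(2\pi b)^{-1/2}e^{-y^2/(2b)}$. The integrals of $\gamma$, $y\gamma$ and $y^2\gamma$ over $\mathbb R$ are $1$, $0$ and $b$. There is $c_0\in(0,\frac14)$ such that for real $y$
\[
b^{1/2}|\gamma(y)|+b\,|\im\gamma(y)|+b^{3/2}|\re\gamma(y)-n_b(y)|\le C\exp\Big[-\frac{c_0y^2}{b+|y|}\Big].
\]
\end{lemma}

\begin{proof}
Mellin inversion of the gamma integral gives
\[
\int_{\mathbb R}\gamma(y)e^{ivy}dy=\exp[-b(e^v-1-v)],
\]
and this yields the three integrals. With $\eta=y/b$, Stirling's formula gives
\[
\gamma(y)=\frac{\exp\{b[(1-i\eta)\log(1-i\eta)+i\eta]+O(1/b)\}}{\sqrt{2\pi b(1-i\eta)}} .
\]
The real part of the square bracket is $-\int_0^{|\eta|}\arctan v\,dv\le-c\eta^2/(1+|\eta|)$. This proves the bound for $|y|\ge b^{2/3}$, where powers of $b$ can be absorbed into the exponential. For $|y|\le b^{2/3}$, Taylor's formula gives
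\[
\gamma(y)=n_b(y)\exp\Big[i\Big(\frac y{2b}-\frac{y^3}{6b^2}\Big)+O\Big(\frac1b+\frac{y^4}{b^3}\Big)\Big],
\]
with a bounded exponent. Taking real and imaginary parts finishes the proof.
\end{proof}

\end{document}
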